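\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand\res{\mathbin{\llcorner}}
\newcommand\eps{\varepsilon}
\newcommand\Id{\mathrm{Id}}
\newcommand\id{\mathrm{id}}
\newcommand\Lip{\mathrm{Lip}}
\newcommand\supp{\mathop{\mathrm{supp}}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\calL{\mathcal{L}}
\newcommand\calH{\mathcal{H}}
\newcommand\calT{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}
\newcommand\step[2]{\par\medskip\noindent\emph{Step #1: #2.}\ }

\begin{document}
\begin{center}
{\Large A short proof of the approximation theorem\\[1mm]
for $SBV$ functions with possibly infinite jump set}\\[5mm]
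Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
Conti, Focardi and Iurlano showed that an $SBV$ function with $p$-integrable gradient and finite cohesive surface energy is a limit of piecewise affine functions, with strong convergence of the gradients and, up to a small bilipschitz deformation, of the jumps. We give a short proof of their full statement. The function is discretized away from a compact set which carries most of the surface energy, and the result is composed with a piecewise affine map whose range avoids that set. From the theory of $SBV$ we need only rectifiability of the jump set and slicing. No extension is used, so the proof also applies to domains whose boundary is merely continuous.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction and main result}

Upper bounds in relaxation and $\Gamma$-convergence are usually established first for simple functions. The general case then rests on a density theorem, which has to preserve the energy. In free discontinuity problems the functions belong to the space $SBV$ of De Giorgi and Ambrosio \cite{DGA}, so that, in the notation of \cite{AFP},
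\[
Du=\nabla u\,\calL^n+[u]\otimes\nu_u\,\calH^{n-1}\res J_u ,
\]
and a typical energy is
\begin{equation}\label{eq:energy}
\int_\Omega\Psi(\nabla u)\,dx+\int_{J_u}g([u],\nu_u)\,d\calH^{n-1}.
\end{equation}
In models of cohesive fracture $g$ tends to zero with the opening $[u]$, and a function of finite energy may have $\calH^{n-1}(J_u)=\infty$.

For jump sets of finite measure, density results are due to Braides and Chiad\`o Piat \cite{BCP}, to Cortesani and Toader \cite{CT}, who obtain polyhedral jump sets, and to De Philippis, Fusco and Pratelli \cite{DFP}. Braides, Conti and Garroni \cite{BCG} approximate finite partitions by polyhedral ones, strongly in $BV$ up to a small deformation. If the jump set has infinite measure, approximations are available in the strict sense \cite{ADC}, in the area-strict sense \cite{KR} and in the $BV$ norm \cite{DFP}. These do not control a surface density such as $|[u]|^{1/2}$. Densities of this kind were treated in \cite{BeCG} when $\nabla u=0$, and in general by Conti, Focardi and Iurlano \cite[Theorem~1.1]{CFI}.

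The purpose of this paper is to give a simpler proof of the latter theorem. It is stated in \cite{CFI} for Lipschitz sets. We only need that $\Omega$ has the \emph{segment property}: each point of $\partial\Omega$ has an open neighborhood $W$ such that, for some $\xi\in S^{n-1}$ and $\tau>0$,
\begin{equation}\label{eq:segment}
x+s\xi\in\Omega\qquad\text{for all }x\in W\cap\overline\Omega\text{ and }s\in(0,\tau).
\end{equation}
This holds whenever $\Omega$ is locally the subgraph of a continuous function, and in particular for every Lipschitz set.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded open set with the segment property and let $1\le p<\infty$. Let $g_0:[0,\infty)\to[0,\infty)$ be a continuous, nondecreasing and subadditive function which vanishes exactly at $0$. Assume that $u\in SBV(\Omega;\R^m)$ satisfies
\[
\int_\Omega|\nabla u|^p\,dx+\int_{J_u}g_0(|[u]|)\,d\calH^{n-1}<\infty .
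\]
Then one can find functions $u_j\in SBV\cap L^\infty(\Omega;\R^m)$ and bilipschitz maps $\Phi_j:\R^n\to\R^n$ with the following properties.
\begin{enumerate}
\item\label{it:pa} Each $u_j$ is affine inside every simplex of some locally finite triangulation of $\R^n$.
\item\label{it:L1} $\|u_j-u\|_{L^1(\Omega)}\to0$.
\item\label{it:Lp} $\|\nabla u_j-\nabla u\|_{L^p(\Omega)}\to0$.
\item\label{it:Phi} $\Phi_j=\id$ outside $\Omega$, and $\|\Phi_j-\id\|_{L^\infty(\R^n)}+\|D\Phi_j-\Id\|_{L^\infty(\R^n)}\to0$.
\item\label{it:jump} For a suitable orientation $\nu_j$ of $J_{u_j}$,
\begin{gather}
\int_{J_u\cup\Phi_j^{-1}(J_{u_j})}g_0\bigl(|[u]-[u_j]\circ\Phi_j|\bigr)\,d\calH^{n-1}\to0,\label{eq:jumps}\\
\int_{J_u\cup\Phi_j^{-1}(J_{u_j})}g_0\bigl(|[u]|+|[u_j]\circ\Phi_j|\bigr)\,|\nu_u-\nu_j\circ\Phi_j|\,d\calH^{n-1}\to0.\label{eq:normals}
\end{gather}
\item\label{it:H} If $\calH^{n-1}(J_u)$ is finite, then $\calH^{n-1}(J_u\triangle\Phi_j^{-1}(J_{u_j}))\to0$.
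\item\label{it:special} If $\nabla u$ vanishes almost everywhere, so does every $\nabla u_j$. If $u$ belongs to $W^{1,p}(\Omega;\R^m)$, so does every $u_j$.
\end{enumerate}
\end{theorem}

Outside the jump set of a function, its jump is understood to be zero, and its normal may be any vector of length at most one.

The proof has three ingredients. The first is a discretization on compact subsets of the domain. On each simplex of a fine grid we take the affine function obtained by integrating $\nabla u$ along a path of edges, ignoring the jumps met on the way. At the vertices it differs from $u$ at most by the ignored jumps. Hence two neighboring affine functions are close on their common face, and the surface energy grows at most by a factor depending on $n$.

The second ingredient makes this factor harmless. We choose a compact set $K\subset J_u$, made of finitely many disjoint pieces of $C^1$ graphs, which carries all the surface energy except for a small amount $\theta$. We discretize only in $\Omega\setminus K$, at a cost $C\theta$. The resulting function $w$ is useful only at a positive distance from $K\cup\partial\Omega$. We therefore compose it with a piecewise affine map $\Theta$, close to the identity, which moves $\partial\Omega$ inwards and opens a thin gap around $K$. The approximation is $w\circ\Theta$, and its main jumps come from the discontinuity of $\Theta$.

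The third ingredient is the observation that these jumps are automatically correct. Consider a segment crossing $K$. On it the two functions are close, their gradients are close, and all their other jumps are small. By the fundamental theorem of calculus, the two remaining jumps are close as well.

Several ideas come from earlier work. From \cite{CFI} we take the splitting of the increment along an edge into a gradient part and a jump part, and the construction of $\Phi_j$ from an interpolation of the graphs. Averaging over translations of a grid is a standard device, see \cite{Cha,CFI19,CFI}. Cracks are opened by maps close to the identity in \cite{DFP}, and by piecewise affine maps in \cite{ARS,MR}, where the function is defined in the plane and already has a regular jump set. A related change of variables near compact pieces of the jump set is used by Donati and Friedrich \cite[Section~4.2]{DF}, who rely on \cite{CFI} to reach piecewise affine functions. Inward translation under \eqref{eq:segment} is classical for Sobolev functions \cite[Chapter~3]{AF}.

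Our contribution is the simpler interpolation, and the way it is combined with the opening of the crack. This removes from the proof in \cite{CFI} the extension theorem, the blow-up analysis at an intermediate scale, the subdivision of each simplex with matching across faces, the Poincar\'e and trace estimates used in gluing, and the appeal to the $SBV$ closure theorem. No earlier density theorem is used.

In Section~\ref{s:cons} we recall why the theorem gives convergence of the energy. Section~\ref{s:tech} states the facts on $SBV$ that we quote and proves two elementary lemmas on small deformations. Theorem~\ref{thm:main} is proved in Section~\ref{s:proof}.

\section{Consequences for the energy}\label{s:cons}

In the whole paper we set $\kappa:=1$ if the function $u$ of Theorem~\ref{thm:main} has $\calH^{n-1}(J_u)<\infty$, and $\kappa:=0$ otherwise. The following consequence is essentially contained in \cite[Section~2]{CFI}, where others can be found. It is not used later.

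\begin{corollary}\label{cor:energy}
Let $\Psi:\R^{m\times n}\to\R$ and $g:\R^m\times S^{n-1}\to[0,\infty)$ be continuous, and assume that for some $c>0$
\[
|\Psi(M)|\le c(1+|M|^p),\qquad g(-s,-\nu)=g(s,\nu)\le c\bigl(\kappa+g_0(|s|)\bigr).
\]
Then, along the sequence of Theorem~\ref{thm:main}, each of the two terms in \eqref{eq:energy} converges to its value at $u$. The sequence can be chosen to converge also strictly and area-strictly in $BV$.
\end{corollary}

\begin{proof}
The bulk term converges by \ref{it:Lp}. Set $J_j:=\Phi_j^{-1}(J_{u_j})$ and $G_j:=g([u_j],\nu_j)\circ\Phi_j$ on $J_j$, with $G_j:=0$ elsewhere. By \ref{it:Phi}, the surface energy of $u_j$ equals $\int G_j\,d\calH^{n-1}$ up to a factor which tends to $1$. Moreover,
\[
G_j\le c\bigl(\kappa+g_0(|[u]|)+g_0(|[u]-[u_j]\circ\Phi_j|)\bigr).
\]
By \ref{it:jump} and \ref{it:H}, the integral of the right-hand side over $J_j\setminus J_u$ tends to zero, and its restriction to $J_u$ converges in $L^1$. By \ref{it:jump}, every subsequence has a further subsequence along which $G_j\to g([u],\nu_u)$ almost everywhere on $J_u$. The generalized dominated convergence theorem gives the first assertion. For the second, apply Theorem~\ref{thm:main} with $g_0(t)+t$ in place of $g_0(t)$, and take $g(s,\nu)=|s|$ with $\Psi(M)=|M|$ or $\Psi(M)=\sqrt{1+|M|^2}$.
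\end{proof}

\section{Technical results}\label{s:tech}

From now on $C$ denotes constants which depend only on $n$. In order to treat \ref{it:jump} and \ref{it:H} together we set, for any $SBV$ function $v$,
\[
g_*:=g_0+\kappa\chi_{(0,\infty)},\qquad \mu_v:=g_*(|[v]|)\,\calH^{n-1}\res J_v .
\]
The measure $\mu_u$ is finite. The function $g_*$ is nondecreasing, and $g_*(\sum_ks_k)\le\sum_kg_*(s_k)$ for every convergent series with nonnegative terms, since both $g_0$ and $\chi_{(0,\infty)}$ have these properties.

\subsection{Rectifiability and slicing}\label{s:facts}

We quote two standard facts. Let $A\subset\R^n$ be open, let $v\in SBV(A;\R^m)$, and fix Borel representatives of $v$ and $\nabla v$.

First, $J_v$ is covered, up to an $\calH^{n-1}$-null set, by countably many $C^1$ hypersurfaces. If $\Gamma$ is any Lipschitz graph, then $\nu_v$ is normal to $\Gamma$ at $\calH^{n-1}$-almost every point of $J_v\cap\Gamma$; see \cite[Theorem~3.78 and Sections~2.9, 2.11]{AFP}. The hypersurfaces may be taken of the form
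\begin{equation}\label{eq:graph}
\Gamma=\{y+\varphi(y)\xi:\ y\in\xi^\perp\},\qquad \xi\in S^{n-1},\quad \varphi\in C^1_c(\xi^\perp),\quad |D\varphi|\le1 .
\end{equation}
Indeed, near any of its points a $C^1$ hypersurface is a graph over its tangent plane. It suffices to cut off the deviation from this plane on a small scale, and the height of the plane on a large scale.

Second, let $\xi\in S^{n-1}$ and orient $J_v$ so that $\nu_v\cdot\xi\ge0$. By the slicing theorem \cite[Section~3.11]{AFP}, almost every line parallel to $\xi$ contains an $\calH^1$-null set such that
\begin{equation}\label{eq:ftc}
v(b)-v(a)=\int_{[a,b]}\nabla v\,\xi\,d\calH^1+\sum_{x\in[a,b]\cap J_v}[v](x)
\end{equation}
for all points $a$ and $b=a+s\xi$, $s>0$, of the line which lie outside the null set and satisfy $[a,b]\subset A$. The sum converges absolutely. The area formula \cite[Theorem~2.91]{AFP} for the projection onto $\xi^\perp$ gives, for every Borel set $B\subset A$,
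\begin{equation}\label{eq:area}
\int_{\xi^\perp}\ \sum_{x\in(y+\R\xi)\cap J_v\cap B}g_*(|[v](x)|)\,d\calH^{n-1}(y)
=\int_B|\nu_v\cdot\xi|\,d\mu_v\le\mu_v(B).
\end{equation}

\subsection{Piecewise affine maps and small deformations}\label{s:pa}

We call a map on $\R^n$ \emph{piecewise affine} if it is affine on each component of the complement of a finite union of hyperplanes. Continuity is not required. Such maps form a vector space, and they belong to $SBV\cap L^\infty$ on bounded open sets. They have property \ref{it:pa}: add the hyperplanes $\{x_k=l\}$, $l\in\Z$, and subdivide the resulting convex polytopes barycentrically.

For a permutation $\sigma$ of $\{1,\dots,n\}$, let $T_\sigma$ be the simplex with vertices
\[
b_0:=0,\qquad b_k:=e_{\sigma(1)}+\dots+e_{\sigma(k)}\quad(1\le k\le n).
\]
These $n!$ simplexes fill $[0,1]^n$. Their translates by $\Z^n$ meet face to face and form the Freudenthal triangulation of $\R^n$. If $\varphi\in C^1_c$, then by uniform continuity of $D\varphi$ its continuous piecewise affine interpolants on finer and finer copies of this triangulation converge to $\varphi$ in $W^{1,\infty}$. Interpolation also provides, for any compact subset $K$ of an open set $U$, a continuous piecewise affine function with values in $[0,1]$ which equals $1$ near $K$ and has compact support in $U$. We call it a \emph{cutoff} between $K$ and $U$.

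A family $(\Theta_t)_{t>0}$ of Lipschitz maps of $\R^n$ into itself is a \emph{small deformation} if
\[
\|\Theta_t-\id\|_{L^\infty(\R^n)}+\Lip(\Theta_t-\id)\to0\qquad\text{as }t\to0 .
\]
A composition of small deformations is again a small deformation.

\begin{lemma}\label{lem:small}
Let $(\Theta_t)$ be a small deformation.
\begin{itemize}
\item[(a)] For small $t$ the map $\Theta_t$ is bijective, and $\Theta_t$ and $\Theta_t^{-1}$ are $2$-Lipschitz.
\item[(b)] If $f\in L^q(\R^n)$ with $1\le q<\infty$, then $f\circ\Theta_t\to f$ in $L^q(\R^n)$.
\item[(c)] Let $t$ be as in {\rm(a)}. If $\Theta_t$ and $w$ are piecewise affine, so is $w\circ\Theta_t$, and $\mu_{w\circ\Theta_t}(B)\le2^{n-1}\mu_w(\Theta_t(B))$ for every Borel set $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the contraction principle once $\Lip(\Theta_t-\id)\le\frac12$. Part (b) is clear for $f\in C_c(\R^n)$, and extends by density because $\|f\circ\Theta_t\|_{L^q}^q\le2^n\|f\|_{L^q}^q$.

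In (c), $\Theta_t$ has finitely many affine pieces, all invertible. Thus the preimage of a hyperplane lies in finitely many hyperplanes, and $w\circ\Theta_t$ is piecewise affine. For a piecewise affine function, the modulus of the jump at $\calH^{n-1}$-almost every $x$ is the limit of the essential oscillation on $B_r(x)$ as $r\to0$. Hence $|[w\circ\Theta_t]|=|[w]|\circ\Theta_t$ holds $\calH^{n-1}$-almost everywhere, and the estimate follows from (a).
\end{proof}

The next lemma is the only place where the regularity of $\Omega$ enters.

\begin{lemma}\label{lem:boundary}
Let $\Omega$ be as in Theorem~\ref{thm:main} and let $Z\subset\Omega$ be compact. There is a small deformation $(S_t)$ such that, for small $t>0$, the map $S_t$ is piecewise affine, $S_t=\id$ on $Z$, and $S_t(\overline\Omega)\subset\Omega$.
\end{lemma}

\begin{proof}
Cover $\partial\Omega$ by sets $W_1,\dots,W_L$ as in \eqref{eq:segment}, disjoint from $Z$, with directions $\xi_1,\dots,\xi_L$. Choose cutoffs $\gamma_l$ supported in $W_l$ such that $\sum_l\gamma_l>0$ on $\partial\Omega$, and set
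\[
S_t^l(x):=x+t\gamma_l(x)\xi_l,\qquad S_t:=S_t^L\circ\dots\circ S_t^1 .
\]
For small $t$ the map $S_t$ is piecewise affine by Lemma~\ref{lem:small}(c). Each $S^l_t$ fixes a point $x\in\overline\Omega$ if $\gamma_l(x)=0$, and sends it into $\Omega$ otherwise. So points of $\Omega$ stay in $\Omega$, and a point $x\in\partial\Omega$ enters $\Omega$ at the first index $l$ with $\gamma_l(x)>0$.
\end{proof}

\section{Proof of the approximation theorem}\label{s:proof}

In Sections~\ref{s:simplex} and \ref{s:compact}, $u$ is as in Theorem~\ref{thm:main} and $A$ is any open subset of $\Omega$. Inside volume integrals, the functions $u$ and $\nabla u$ are set equal to zero outside $\Omega$.

\subsection{Construction on one simplex}\label{s:simplex}

For $\eps>0$ let $A_\eps:=\{a\in\R^n:\ a+[0,\eps]^n\subset A\}$. Fix a permutation $\sigma$. For $a\in A_\eps$ consider the simplex $T=T(a):=a+\eps T_\sigma$, with vertices $a_k:=a+\eps b_k$. Let $w_T$ be the affine function determined by
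\begin{equation}\label{eq:wT}
w_T(a_0)=u(a_0),\qquad
w_T(a_k)-w_T(a_{k-1})=\int_{[a_{k-1},a_k]}\nabla u\,e_{\sigma(k)}\,d\calH^1
\end{equation}
for $1\le k\le n$. It is well defined for almost every $a$. We measure the ignored jumps and the bulk error by
\[
s_T:=\sum_{k=1}^n\ \sum_{x\in[a_{k-1},a_k]\cap J_u}|[u](x)|,\qquad
E_T:=\int_T\bigl(|w_T-u|+|\nabla w_T-\nabla u|^p\bigr)\,dx .
\]

\begin{lemma}\label{lem:simplex}
For almost every $a\in A_\eps$,
\begin{equation}\label{eq:vertex}
|w_T(a_k)-u(a_k)|\le s_T<\infty\qquad(0\le k\le n).
\end{equation}
Moreover,
\begin{equation}\label{eq:means}
\int_{A_\eps}g_*(s_{T(a)})\,da\le n\eps\,\mu_u(A),\qquad
\lim_{\eps\to0}\eps^{-n}\int_{A_\eps}E_{T(a)}\,da=0 .
\end{equation}
\end{lemma}

\begin{proof}
For almost every $a$, formula \eqref{eq:ftc} holds on the $n$ edges $[a_{k-1},a_k]$. Comparing it with \eqref{eq:wT} gives \eqref{eq:vertex}.

By subadditivity, $g_*(s_T)$ is at most the sum of $g_*(|[u](x)|)$ over the jump points $x$ of these edges. When $a$ moves on a line parallel to $e_{\sigma(k)}$, a given point belongs to $[a_{k-1},a_k]$ for a set of positions of length at most $\eps$. Fubini's theorem and \eqref{eq:area} yield the first part of \eqref{eq:means}.

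For the second part, recall that
\[
\omega(\eps):=\sup_{|z|\le\eps\sqrt n}\int_{\R^n}\bigl(|u(x+z)-u(x)|+|\nabla u(x+z)-\nabla u(x)|^p\bigr)\,dx
\]
tends to zero with $\eps$. Fix $y\in T_\sigma$. By \eqref{eq:wT},
\begin{gather*}
\nabla w_T\,e_{\sigma(k)}=\int_0^1\nabla u\bigl(a+\eps b_{k-1}+\eps se_{\sigma(k)}\bigr)\,e_{\sigma(k)}\,ds,\\
|w_T(a+\eps y)-u(a)|\le\eps\sum_{k=1}^n|\nabla w_T\,e_k| .
\end{gather*}
Jensen's inequality and Fubini's theorem then give
\begin{align*}
\int_{A_\eps}|\nabla w_{T(a)}-\nabla u(a+\eps y)|^p\,da&\le n^p\omega(\eps),\\
\int_{A_\eps}|w_{T(a)}(a+\eps y)-u(a+\eps y)|\,da&\le\omega(\eps)+n\eps\|\nabla u\|_{L^1(\Omega)}.
\end{align*}
It remains to integrate over $y\in T_\sigma$.
\end{proof}

\subsection{Approximation on compact subsets}\label{s:compact}

\begin{proposition}\label{prop:compact}
For every compact set $F\subset A$ and every $\eta>0$ there is a piecewise affine function $w:\R^n\to\R^m$ such that
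\[
\int_F\bigl(|w-u|+|\nabla w-\nabla u|^p\bigr)\,dx\le\eta,\qquad \mu_w(F)\le C\mu_u(A).
\]
If $\nabla u=0$ almost everywhere, then $\nabla w=0$ almost everywhere.
\end{proposition}

\begin{proof}
For $\zeta\in[0,1)^n$ let $\calT_\zeta$ be the finite family of all simplexes $a+\eps T_\sigma$ with $a\in A_\eps\cap\eps(\zeta+\Z^n)$ and $\sigma$ arbitrary. If $\eps$ is small, each $\calT_\zeta$ covers a neighborhood of $F$. For any measurable $f\ge0$,
\[
\int_{[0,1)^n}\ \sum_{a\in A_\eps\cap\eps(\zeta+\Z^n)}f(a)\,d\zeta=\eps^{-n}\int_{A_\eps}f(a)\,da .
\]
A nonnegative function of $\zeta$ exceeds three times its mean on a set of measure at most $\frac13$. Hence, by \eqref{eq:means}, for small $\eps$ there is a set of $\zeta$ of positive measure for which
\begin{equation}\label{eq:goodgrid}
\sum_{T\in\calT_\zeta}E_T\le\eta,\qquad
\eps^{n-1}\sum_{T\in\calT_\zeta}g_*(s_T)\le C\mu_u(A).
\end{equation}
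Discarding a null set, we fix such a $\zeta$ for which \eqref{eq:vertex} holds for all $T\in\calT_\zeta$. If $\nabla u=0$ almost everywhere, we can also require that all the $w_T$ are constant.

Set $w:=w_T$ in the interior of each $T\in\calT_\zeta$, and $w:=0$ elsewhere. Only the bound on $\mu_w(F)$ remains to be checked. If $T$ and $T'$ share an $(n-1)$-dimensional face, then by \eqref{eq:vertex}
\[
|w_T-w_{T'}|\le s_T+s_{T'}
\]
at the vertices of that face, and by convexity on the whole face. Therefore
\[
\mu_w(F)\le\sum_{T\in\calT_\zeta}g_*(s_T)\,\calH^{n-1}(\partial T)\le C\mu_u(A),
\]
by subadditivity of $g_*$ and \eqref{eq:goodgrid}.
\end{proof}

\subsection{Global construction}\label{s:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We fix $\theta>0$ and construct functions $v_t$ and maps $\Phi_t$ for small $t>0$. We shall let first $t$ and then $\theta$ tend to zero. The objects in Step~1 do not depend on $t$, and afterwards $t$ is assumed to be small in terms of them.

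\step{1}{Choice of the main part of the jump set}
By rectifiability of $J_u$ and inner regularity of $\mu_u$, there are graphs $\Gamma_1,\dots,\Gamma_N$ as in \eqref{eq:graph}, with directions $\xi_i$ and functions $\varphi_i$, and pairwise disjoint compact sets $K_i\subset J_u\cap\Gamma_i$, such that
\begin{equation}\label{eq:K}
\mu_u(\Omega\setminus K)\le\theta,\qquad K:=\bigcup_iK_i .
\end{equation}
If $\mu_u=0$ we take $N=0$. We write $\pi_i$ for the orthogonal projection onto $\xi_i^\perp$.

Let $U_i\supset K_i$ be a finite union of open cubes, and let $V_i$ be the open $h$-neighborhood of $U_i$. We take the $U_i$ and $h>0$ so small that the $V_i$ are pairwise disjoint subsets of $\Omega$ and
\begin{equation}\label{eq:Sigma}
\calH^{n-1}(\Sigma\setminus K)\le\theta,\qquad \Sigma_i:=\Gamma_i\cap U_i,\quad\Sigma:=\bigcup_i\Sigma_i .
\end{equation}
Note that $K\subset\Sigma$ and $\calH^{n-1}(\Sigma)<\infty$. Finally, we fix cutoffs $\alpha_i$ between $K_i$ and $U_i$, and $\beta_i$ between $\overline U_i$ and $V_i$.

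\step{2}{Flattening and opening the crack}
Let $\psi_i:\xi_i^\perp\to\R$ be a continuous piecewise affine function, depending on $t$, with
\begin{equation}\label{eq:psi}
\|\psi_i-\varphi_i\|_{L^\infty}+\Lip(\psi_i-\varphi_i)\le t/2 .
\end{equation}
Let $S_t$ be given by Lemma~\ref{lem:boundary} with $Z=\bigcup_i\overline U_i$. We define three small deformations by
\begin{align*}
\Phi_t(x)&:=x+\sum_i\beta_i(x)\,(\psi_i-\varphi_i)(\pi_ix)\,\xi_i,\\
\Theta_t^\pm(x)&:=S_t(x)\pm t\sum_i\alpha_i(x)\,\xi_i .
\end{align*}
The maps $\Theta_t^\pm$ are piecewise affine. The bijection $\Phi_t$ is the identity outside $\Omega$, so $\Phi_t(\Omega)=\Omega$. It moves each point of $\Sigma_i$ parallel to $\xi_i$, by at most $t/2$, onto the graph of $\psi_i$. Let $f_i(x):=x\cdot\xi_i-\psi_i(\pi_ix)$ be the height above this graph, and set
\[
P^+:=\bigcup_i\bigl(U_i\cap\{f_i>0\}\bigr),\qquad P^-:=\Omega\setminus P^+ .
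\]
We claim that the compact set
\begin{equation}\label{eq:F}
F_t:=\Theta_t^+\bigl(\overline{P^+}\bigr)\cup\Theta_t^-\bigl(\overline{P^-}\bigr)
\quad\text{is contained in }\Omega\setminus K .
\end{equation}
The maps $\Theta^\pm_t$ send $U_i$ into $V_i$ and agree with $S_t$ outside $\bigcup_iU_i$, so $F_t\subset\Omega$. Now let $y\in K_i$. Since $\alpha_i=1$ near $K_i$, the unique preimage of $y$ under $\Theta_t^\pm$ is $x=y\mp t\xi_i\in U_i$. By \eqref{eq:psi} we have $|f_i(y)|\le t/2$, hence $\pm f_i(x)=\pm f_i(y)-t<0$. The open set $U_i\cap\{\pm f_i<0\}$ does not meet $P^\pm$, so $x\notin\overline{P^\pm}$. This proves \eqref{eq:F}.

\step{3}{Definition of $v_t$ and bulk estimates}
Let $w_t$ be given by Proposition~\ref{prop:compact} with $A=\Omega\setminus K$, $F=F_t$ and $\eta=t$. We define
\[
v_t:=\begin{cases}
w_t\circ\Theta_t^+&\text{in }P^+,\\
w_t\circ\Theta_t^-&\text{in }\R^n\setminus P^+.
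\end{cases}
\]
This function is piecewise affine, by Lemma~\ref{lem:small}(c) and because $\partial P^+$ lies in finitely many hyperplanes. From now on we consider its restriction to $\Omega$. Since $\Theta_t^\pm(P^\pm)\subset F_t$, a change of variables gives
\[
\int_{P^\pm}\bigl(|w_t-u|+|\nabla w_t-\nabla u|^p\bigr)\circ\Theta_t^\pm\,dx\le2^nt .
\]
By Lemma~\ref{lem:small}(b), $u\circ\Theta_t^\pm\to u$ in $L^1$ and $(\nabla u)\circ\Theta_t^\pm\to\nabla u$ in $L^p$. Moreover $\nabla v_t=((\nabla w_t)\circ\Theta_t^\pm)D\Theta_t^\pm$ almost everywhere in $P^\pm$, and $D\Theta_t^\pm\to\Id$ in $L^\infty$. Therefore
\begin{equation}\label{eq:bulk}
\|v_t-u\|_{L^1(\Omega)}+\|\nabla v_t-\nabla u\|_{L^p(\Omega)}\to0\qquad\text{as }t\to0 .
\end{equation}

\step{4}{The jumps away from $\Sigma$}
We claim that $v_t=w_t\circ\Theta_t^\pm$ in a neighborhood of every point $x\in P^\pm\setminus\Phi_t(\Sigma)$. If $x$ lies in none of the sets $\supp\alpha_i$, this holds because $\Theta_t^+=\Theta_t^-$ near $x$. If $x\in\supp\alpha_i$, it suffices to show that $f_i(x)\ne0$, for then $x$ is an interior point of $P^\pm$. Suppose that $f_i(x)=0$. The point $z\in\Gamma_i$ with $\pi_iz=\pi_ix$ is then within distance $t/2$ of $\supp\alpha_i$, so it lies in $U_i$. Thus $x=\Phi_t(z)\in\Phi_t(\Sigma)$, a contradiction.

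The claim, Lemma~\ref{lem:small}(c), the choice of $w_t$ and \eqref{eq:K} give
\begin{equation}\label{eq:off}
\mu_{v_t}\bigl(\Omega\setminus\Phi_t(\Sigma)\bigr)\le2^n\mu_{w_t}(F_t)\le C\mu_u(\Omega\setminus K)\le C\theta .
\end{equation}
Since $\Phi_t^{-1}$ is $2$-Lipschitz and $K\subset\Sigma$, it follows that
\begin{equation}\label{eq:off2}
\int_{\Omega\setminus\Sigma}\bigl(g_*(|[u]|)+g_*(|[v_t]\circ\Phi_t|)\bigr)\,d\calH^{n-1}\le C\theta .
\end{equation}

\step{5}{The jumps on $\Sigma$}
The integrands in \ref{it:jump} do not change if the normals at $x$ and at its image are both reversed. We may therefore choose the orientation of $J_u$ as well as that of $J_{v_t}$. We require $\nu_u\cdot\xi_i\ge0$ and $\nu_{v_t}\cdot\xi_i\ge0$ in $V_i$, and set
\[
d_t:=|[u]-[v_t]\circ\Phi_t| .
\]

Let $t<h$. For $x\in\Sigma_i$, the segment $I_x:=\{x+s\xi_i:\ |s|<h\}$ lies in $V_i$. It meets $\Sigma$ only at $x$, and $\Phi_t(\Sigma)$ only at $\Phi_t(x)$. We write \eqref{eq:ftc} for $u$ and for $v_t$ between the points $x-s\xi_i$ and $x+s\xi_i$, subtract, and average over $s\in(h/2,h)$. For $\calH^{n-1}$-almost every $x\in\Sigma_i$ this yields
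\begin{equation}\label{eq:slice}
d_t(x)\le r_t(x)+\sum_{z\in I_x\cap J_u\setminus\Sigma}|[u](z)|
+\sum_{z\in I_x\cap J_{v_t}\setminus\Phi_t(\Sigma)}|[v_t](z)| ,
\end{equation}
where
\[
r_t(x):=\int_{I_x}\Bigl(\frac2h|u-v_t|+|\nabla u-\nabla v_t|\Bigr)\,d\calH^1 .
\]
We apply $g_0$ to \eqref{eq:slice}, use subadditivity, and integrate over $\Sigma_i$. The area element of this graph is at most $\sqrt2$, and the $V_i$ are disjoint. Summing over $i$ and using \eqref{eq:area}, we obtain
\[
\int_\Sigma g_0(d_t)\,d\calH^{n-1}\le\int_\Sigma g_0(r_t)\,d\calH^{n-1}
+\sqrt2\,\mu_u(\Omega\setminus\Sigma)+\sqrt2\,\mu_{v_t}\bigl(\Omega\setminus\Phi_t(\Sigma)\bigr).
\]
By Fubini's theorem and \eqref{eq:bulk}, $\int_\Sigma r_t\,d\calH^{n-1}\to0$. For every $\delta>0$, monotonicity and subadditivity give $g_0(r)\le g_0(\delta)(1+r/\delta)$. Since $\calH^{n-1}(\Sigma)<\infty$ and $g_0(\delta)\to0$ as $\delta\to0$, the first term on the right tends to zero with $t$. By \eqref{eq:K} and \eqref{eq:off} we conclude that
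\begin{equation}\label{eq:on}
\limsup_{t\to0}\int_\Sigma g_0(d_t)\,d\calH^{n-1}\le C\theta .
\end{equation}

We now compare the normals. At almost every $x\in\Sigma_i$ where both $[u](x)$ and $[v_t](\Phi_t(x))$ are nonzero, $\nu_u(x)$ and $\nu_{v_t}(\Phi_t(x))$ are the upward normals to the graphs of $\varphi_i$ and $\psi_i$ above the same point $\pi_ix$. By \eqref{eq:psi} they differ by at most $t$. The sum $|[u]|+|[v_t]\circ\Phi_t|$ is always at most $2|[u]|+d_t$, and it equals $d_t$ if one of the two jumps vanishes. Hence, almost everywhere on $\Sigma$,
\begin{equation}\label{eq:on2}
g_0\bigl(|[u]|+|[v_t]\circ\Phi_t|\bigr)\,|\nu_u-\nu_{v_t}\circ\Phi_t|\le2t\,g_0(|[u]|)+2g_0(d_t).
\end{equation}

\step{6}{Conclusion}
Consider the two integrals in \ref{it:jump} for the pair $(v_t,\Phi_t)$. Their parts outside $\Sigma$ are bounded by \eqref{eq:off2}, and their parts on $\Sigma$ by \eqref{eq:on} and \eqref{eq:on2}. So both are at most $C\theta$ for small $t$. Given $j$, we take $\theta=1/j$ and choose $t$ so small that, in addition, the left-hand side of \eqref{eq:bulk} and $\|\Phi_t-\id\|_{W^{1,\infty}}$ are at most $\theta$. We call the resulting pair $(u_j,\Phi_j)$. Properties \ref{it:pa}--\ref{it:jump} follow.

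Assume that $\calH^{n-1}(J_u)<\infty$, so that $g_*\ge1$ on $(0,\infty)$. Since $K\subset J_u$, \eqref{eq:Sigma} and \eqref{eq:off2} give
\[
\calH^{n-1}\bigl(\Phi_j^{-1}(J_{u_j})\setminus J_u\bigr)
\le\calH^{n-1}(\Sigma\setminus K)+\calH^{n-1}\bigl(\Phi_j^{-1}(J_{u_j})\setminus\Sigma\bigr)\le C/j .
\]
By \eqref{eq:jumps}, the integral of $g_0(|[u]|)$ over $J_u\setminus\Phi_j^{-1}(J_{u_j})$ tends to zero. Since $g_0(|[u]|)>0$ on $J_u$, and $J_u$ has finite measure, $\calH^{n-1}(J_u\setminus\Phi_j^{-1}(J_{u_j}))$ tends to zero as well. This proves \ref{it:H}.

If $\nabla u=0$ almost everywhere, the same holds for $\nabla w_t$ by Proposition~\ref{prop:compact}, and hence for $\nabla v_t$. If $u\in W^{1,p}(\Omega;\R^m)$, then $\mu_u=0$ and $\Sigma=\emptyset$, so \eqref{eq:off} gives $\mu_{v_t}(\Omega)=0$. The derivative of the piecewise affine function $v_t$ then has no jump part in $\Omega$, and $v_t\in W^{1,p}(\Omega;\R^m)$. This proves \ref{it:special}.
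\end{proof}

\end{document}
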